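\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Mat}{M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

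\begin{document}

\title{Subalgebras and the number of generators of an algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First and Reichstein proved that a finite algebra over a Noetherian ring
$R$ with $\dim\Max R=d$ has $n+d$ generators if each of its closed fibres
has $n$ generators. We lower this bound to
$n+\lfloor d/c+(c-1)/2\rfloor$, where $c$ is any lower bound for the
codimension of proper subalgebras of the geometric fibres. The case $c=1$
is their theorem. We also extend the upper bounds of First, Reichstein and
Williams to all Noetherian rings, answering a question of theirs, and show
that their bound $\lfloor d/(s-1)\rfloor+2$ for Azumaya algebras of degree
$s$ is attained for all $s\geq 3$ and all $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative unital Noetherian ring. A \emph{finite
$R$-algebra} is a finitely generated $R$-module $A$ with a bilinear
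product. No identities are imposed on the product, and subalgebras and
generators are understood in the non-unital sense. Given
$\frakp\in\Spec R$, we write $R(\frakp)$ for its residue field,
$A(\frakp)$ for $A\otimes_RR(\frakp)$, and $\overline{A}(\frakp)$ for the
extension of $A(\frakp)$ to an algebraic closure of $R(\frakp)$. First and
Reichstein carried the theorem of Forster~\cite{forster} and
Swan~\cite{swan} over from modules to algebras, as follows.

\begin{thm}[{\cite[Theorem 1.2]{fr}}]\label{thm.fr}
Let $d=\dim\Max R$. A finite $R$-algebra whose fibres at all maximal
ideals have $n$ generators has $n+d$ generators.
\end{thm}

This bound is sharp for the zero product and for \'etale algebras, but
First, Reichstein and Williams~\cite{frw} found that it is often far from
sharp. Suppose that $R$ has finite type over an infinite field $F$, and
that $A$ is a form of a fixed $F$-algebra $B$. If the largest proper
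subalgebra of $B\otimes_F\overline F$ has dimension $m$ and codimension
$c$, then $A$ has $m+1+\floor{d/c}$ generators \cite[Theorem~1.3]{frw}.
Here the local number of generators $n$ has been replaced by $m+1$, which
may be arbitrarily large compared with $n$ and $c$. Whether the estimate
holds over general Noetherian rings was left open in
\cite[Remark~1.8]{frw}. Part (a) of our main theorem gives a bound with
the same slope that does not involve $m$, and part (b) settles this
question.

\begin{thm}\label{thm.main}
Let $d=\dim\Max R$, let $A$ be a finite $R$-algebra, and let $c\geq 1$ be
an integer. Suppose that, for all $\frakp\in\Max R$, every proper
subalgebra of $\overline{A}(\frakp)$ has codimension at least $c$.
\begin{enumerate}
\item[(a)] If $A(\frakp)$ has $n$ generators for all $\frakp\in\Max R$,
then $A$ can be generated by
\[ n+\floor{\frac dc+\frac{c-1}{2}} \]
elements.
\item[(b)] If, for all $\frakp\in\Max R$, every proper subalgebra of
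$\overline{A}(\frakp)$ has dimension at most $m$, then $A$ can be
generated by $m+1+\floor{d/c}$ elements.
\end{enumerate}
\end{thm}

One may always take $c=1$, and then (a) is Theorem~\ref{thm.fr}. As soon
as no $\overline{A}(\frakp)$ has a subalgebra of codimension one, the
bound drops to $n+\lceil d/2\rceil$. The ring $R$ need not contain a
field, its residue fields may be finite, and $A$ need not be flat.

For a finite-dimensional algebra $B$ over a field, let
$Z_r(B)\subseteq B^r$ be the closed subvariety of $r$-tuples that do not
generate $B$, and let $\gamma_r(B)$ be its codimension ($\infty$ if it is
empty). The main new step in the proof of Theorem~\ref{thm.main} is a
lower bound on the growth of $\gamma_r(B)$ with $r$
(Proposition~\ref{prp.growth}). It is combined with the following
criterion, in which $\dim\emptyset=-\infty$.

\begin{thm}\label{thm.criterion}
Let $A$ be a finite $R$-algebra such that $A(\frakp)$ has $r$ generators
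for all $\frakp\in\Max R$. Suppose that
\[ \dim\{\frakp\in\Max R : \gamma_r(A(\frakp))\leq e\}<e
\qquad\text{for all } e\geq 0, \]
as is the case if $\gamma_r(A(\frakp))>\dim\Max R$ for all
$\frakp\in\Max R$. Then $A$ has $r$ generators.
\end{thm}

For forms over rings of finite type over an infinite field, this is
\cite[Theorem~6.1]{frw}. The general case rests on a variant, for the
maximal spectrum, of an avoidance theorem of Gabber, Liu and
Lorenzini~\cite[Theorem~2.1]{gll}.

An Azumaya algebra of degree $s$ over a $d$-dimensional ring of finite
type over an infinite field has $\floor{d/(s-1)}+2$ generators
\cite[Theorem~1.5(a)]{frw}. The previously known examples need only about
half as many: $\floor{d/(2s-2)}+2$ for $s\geq3$
(\cite{williams}, \cite[Theorem~1.5(b)]{frw}), and roughly $d/2$ for $s=2$
(\cite{gw}). We close this gap.

\begin{thm}\label{thm.azumaya}
Let $s\geq 2$ and $d\geq 0$.
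\begin{enumerate}
\item[(a)] If $\dim\Max R=d$, then every Azumaya $R$-algebra of degree $s$
can be generated by $\floor{d/(s-1)}+2$ elements.
\item[(b)] Suppose that $s\geq3$ or that $d$ is even. Let $F$ be a field
with extensions of arbitrarily large prime degree, such as a finite field,
$\bbQ$ or $\mathbb{C}(t)$. Then there are a smooth $F$-domain $R$ of
dimension $d$ and an Azumaya $R$-algebra of degree $s$ that cannot be
generated by fewer than $\floor{d/(s-1)}+2$ elements.
\end{enumerate}
\end{thm}

When $s=2$ and $d$ is odd, our examples need at least $d+1$ generators; we
do not determine whether $d+2$ can occur. Cayley and Albert algebras are
treated in Section~\ref{sect.applications}. We end the introduction with
two comments on the scope of Theorem~\ref{thm.main}.

(i) The proofs of Theorems~\ref{thm.main} and~\ref{thm.criterion} apply
when the product is replaced by any family of multilinear operations, each
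with at most two arguments. This covers unital algebras, algebras with
involution, and algebras with a module structure over an auxiliary
$R$-algebra.

(ii) By Theorem~\ref{thm.azumaya}(b) with $s=c+1$, the coefficient $1/c$
of $d$ is best possible for every $c$. In the setting of (i), the term
$(c-1)/2$ is also needed: for $n=1,2$, the best bound supplied by
Theorem~\ref{thm.main}(a) is attained exactly
(Proposition~\ref{prp.sharp}).

\section{Preliminary Lemmas}\label{sect.prelim}

We write $a(\frakp)$ for the image of $a\in A$ in $A(\frakp)$. The first
lemma restates \cite[Lemmas 2.1 and 2.2]{fr}.

\begin{lem}\label{lem.support}
Let $A$ be a finite $R$-algebra and let $a_1,\dots,a_r\in A$. The primes
$\frakp$ for which $a_1(\frakp),\dots,a_r(\frakp)$ do not generate
$A(\frakp)$ form a closed subset of $\Spec R$. It contains no maximal
ideal if and only if $a_1,\dots,a_r$ generate $A$.
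\end{lem}

\begin{proof}
Let $A'$ be the subalgebra generated by the $a_i$. The image of
$A'(\frakp)$ in $A(\frakp)$ is the subalgebra generated by the
$a_i(\frakp)$. By Nakayama's Lemma, the set in question is the support of
the finitely generated module $A/A'$.
\end{proof}

Applied to the universal $r$-tuple, the lemma shows that $Z_r(B)$ is
closed. The formation of $Z_r(B)$ commutes with field extensions, so
$\gamma_r(A(\frakp))=\gamma_r(\overline{A}(\frakp))$.

As in~\cite{swan}, a \emph{$j$-prime} of $R$ is a prime that is an
intersection of maximal ideals. The map
$\frakp\mapsto V(\frakp)\cap\Max R$ is an inclusion-reversing bijection
from the $j$-primes to the irreducible closed subsets of $\Max R$. Put
\[ d(\frakp)=\dim\big(V(\frakp)\cap\Max R\big). \]
If $\frakq\subsetneq\frakp$ are $j$-primes, then
$d(\frakq)\geq d(\frakp)+1$. In particular, $d(\frakp)\geq1$ for every
non-maximal $j$-prime.

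\begin{lem}\label{lem.constructible}
Every constructible set $C\subseteq\Spec R$ contains a finite set $P$ of
$j$-primes such that each $j$-prime in $C$ contains a member of $P$.
\end{lem}

\begin{proof}
We may assume that $C=V(I)\setminus V(f)$. Consider the finitely many
$j$-primes corresponding to the irreducible components of
$V(I)\cap\Max R$. Each contains $I$, and every $j$-prime containing $I$
contains one of them. Let $P$ consist of those that do not contain $f$.
\end{proof}

\begin{lem}\label{lem.small}
For every integer $D$, only finitely many $\frakm\in\Max R$ satisfy
$|R/\frakm|\leq D$.
\end{lem}

\begin{proof}
Fix $q\geq2$, and let $I$ be the ideal generated by all $x^q-x$ with
$x\in R$. If a prime $\frakp$ contains $I$, then $R/\frakp$ is a finite
domain, so $\frakp$ is maximal. Thus $R/I$ is Artinian and $V(I)$ is
finite. Every maximal ideal with $|R/\frakm|=q$ lies in $V(I)$.
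\end{proof}

\begin{lem}\label{lem.crt}
Let $S\subseteq\Max R$ be finite, and let $\alpha_\frakm\in R/\frakm$ be
given for $\frakm\in S$. Let $\frakp_1,\dots,\frakp_t$ be non-maximal
primes, and let $E_i\subseteq R/\frakp_i$ be finite sets. Then there is
$a\in R$ with $a(\frakm)=\alpha_\frakm$ for all $\frakm\in S$ and
$a(\frakp_i)\notin E_i$ for all $i$.
\end{lem}

\begin{proof}
Enlarge $S$ so that each $\frakp_i$ lies in a member of $S$. The Chinese
Remainder Theorem gives $a_0\in R$ with the prescribed residues. The ideal
$I=\bigcap_{\frakm\in S}\frakm$ is contained in no $\frakp_i$, so by prime
avoidance some $x\in I$ lies outside all the $\frakp_i$. The image of $x$
in the domain $R/\frakp_i$ is a nonzero non-unit, so its powers are
distinct. Hence $a=a_0+x^k$ works for all large $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm.criterion}}\label{sect.criterion}

For a closed set $Z\subseteq\bbA^N_R$, let
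$Z_\frakp\subseteq\bbA^N_{R(\frakp)}$ denote its fibre over $\frakp$. The
next statement is modelled on \cite[Theorem~2.1]{gll}, where a bound on
the Krull dimension of $Z$ takes the place of condition (2). Since we need
to work with $\Max R$, we give a full proof.

\begin{prp}\label{prp.avoid}
Let $Z\subseteq\bbA^N_R$ be closed, and suppose that:
\begin{enumerate}
\item[(1)] for every $\frakm\in\Max R$, some point of $(R/\frakm)^N$ lies
outside $Z_\frakm$;
\item[(2)] $\dim Z_\frakp+d(\frakp)<N$ for every non-maximal $j$-prime
$\frakp$ with $Z_\frakp\neq\emptyset$.
\end{enumerate}
Then there is $a\in R^N$ such that $a(\frakm)\notin Z_\frakm$ for all
$\frakm\in\Max R$.
\end{prp}

\begin{proof}
We use induction on $N$. For $N=0$ the conclusion is (1). Let $N\geq1$,
and let $t_1,\dots,t_N$ be the coordinates. It is enough to find
$a_N\in R$ such that the slice $Z'=Z\cap\{t_N=a_N\}$, viewed in
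$\bbA^{N-1}_R$, satisfies (1) and (2) with $N-1$ in place of $N$.

For $0\leq e\leq N$, the set $C_e=\{\frakp:\dim Z_\frakp=e\}$ is
constructible \cite[9.2.6]{ega}. Choose $P_e\subseteq C_e$ as in
Lemma~\ref{lem.constructible}. Call a non-maximal $j$-prime $\frakp$
\emph{critical} if $Z_\frakp\neq\emptyset$ and
$\dim Z_\frakp+d(\frakp)=N-1$. A critical prime in $C_e$ cannot strictly
contain a $j$-prime in $C_e$, since the latter would violate (2). It
therefore belongs to $P_e$, and there are only finitely many critical
primes. For each of them, let $E_\frakp$ be the set of
$\alpha\in R/\frakp$ such that the hyperplane $t_N=\alpha$ contains an
irreducible component of $Z_\frakp$. This set is finite.

By (2), every member of $P_{N-1}\cup P_N$ is maximal. Hence only finitely
many maximal ideals satisfy $\dim Z_\frakm\geq N-1$. Choose polynomials
$f_1,\dots,f_l$ defining $Z$, and let $D$ bound their degrees. By
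Lemma~\ref{lem.small}, the set
\[ S=\{\frakm\in\Max R:\ \dim Z_\frakm\geq N-1\ \text{ or }\
|R/\frakm|\leq D\} \]
is finite. For $\frakm\in S$, let $\alpha_\frakm$ be the last coordinate
of a point of $(R/\frakm)^N$ outside $Z_\frakm$. By Lemma~\ref{lem.crt},
there is $a_N\in R$ with $a_N(\frakm)=\alpha_\frakm$ for all $\frakm\in S$
and $a_N(\frakp)\notin E_\frakp$ for all critical $\frakp$.

If $\frakp$ is critical, then $\dim Z'_\frakp<\dim Z_\frakp$, and for any
other $\frakp$ we have $\dim Z'_\frakp\leq\dim Z_\frakp$. Thus $Z'$
satisfies (2). It satisfies (1) at each $\frakm\in S$ by the choice of
$\alpha_\frakm$. If $\frakm\notin S$, then $\dim Z'_\frakm<N-1$, so some
$f_i(t_1,\dots,t_{N-1},a_N)$ is a nonzero polynomial modulo $\frakm$. Its
degree is less than $|R/\frakm|$, so it does not vanish at all points of
$(R/\frakm)^{N-1}$. This gives (1) at $\frakm$.
\end{proof}

We turn to Theorem~\ref{thm.criterion}. Let $u_1,\dots,u_l$ generate $A$
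as a module, put $N=rl$, and write $\bbA^N_R=\Spec R[t_{ij}]$. Consider
the elements
\[ x_i=\sum_{j=1}^l u_j\otimes t_{ij}\in A\otimes_RR[t_{ij}],
\qquad 1\leq i\leq r. \]
By Lemma~\ref{lem.support}, the points of $\bbA^N_R$ at which they fail to
generate form a closed set $Z$, and it suffices to verify the hypotheses
of Proposition~\ref{prp.avoid} for $Z$. The fibre $Z_\frakp$ is the
preimage of $Z_r(A(\frakp))$ under a linear surjection
$R(\frakp)^N\to A(\frakp)^r$. Hence it has codimension
$\gamma_r(A(\frakp))$, and (1) holds because every $A(\frakm)$ has $r$
generators.

For (2), let $\frakp$ be a $j$-prime with $Z_\frakp\neq\emptyset$, and put
$e=N-\dim Z_\frakp$. The set $Z_\frakp$ is stable under scaling, so each
of its irreducible components contains the origin $0_\frakp$. If
$\frakm\supseteq\frakp$ is maximal, then $0_\frakm$ is a specialization of
$0_\frakp$. Upper semicontinuity of local fibre dimension
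\cite[13.1.3]{ega} gives
\[ \dim Z_\frakm\geq\dim_{0_\frakm}Z_\frakm\geq\dim_{0_\frakp}Z_\frakp=N-e. \]
Thus $\gamma_r(A(\frakm))\leq e$ for all $\frakm\in V(\frakp)\cap\Max R$.
The hypothesis of the theorem now yields $d(\frakp)<e$, which is (2).
\qed

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

The case $c=1$ of the following proposition is implicit in~\cite{frw}, and
Cantor and First~\cite{cf} study $Z_r(B)$ when the maximal subalgebras of
$B$ form finitely many orbits. Our argument needs no information about
these orbits. It resembles the classical proof that the higher secant
varieties of a variety stop growing only when they become linear.

\begin{prp}\label{prp.growth}
Let $B$ be a finite-dimensional algebra over an algebraically closed field
$F$. Suppose that $B$ has $n$ generators and that every proper subalgebra
of $B$ has codimension at least $c$. Then, for all $k\geq0$,
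\[ \gamma_{n+k}(B)\ \geq\ \sum_{i=1}^{k+1}\min(i,c)\ \geq\
(k+1)c-\frac{c(c-1)}2. \]
\end{prp}

\begin{proof}
The second inequality holds because
$\sum_{i\geq1}(c-\min(i,c))=c(c-1)/2$. For the first, put $r=n+k$. We may
assume that $Z_r(B)\neq\emptyset$, so that $n\geq1$. Fix an irreducible
component $W$ of $Z_r(B)$. We write $\langle a\rangle$ for the subalgebra
generated by the entries of a tuple $a$.

We first show that
\begin{equation}\label{eq.stable}
a\in W\quad\Longrightarrow\quad\langle a\rangle^r\subseteq W.
\end{equation}
Any $b\in\langle a\rangle^r$ can be written as $f(a)$, where the
components of $f\colon B^r\to B^r$ are linear combinations of
non-associative monomials. For $x\in W$ and $t\in F$, the entries of
$(1-t)x+tf(x)$ lie in the proper subalgebra $\langle x\rangle$. We thus
obtain a morphism $\bbA^1\times W\to Z_r(B)$. The closure of its image is
irreducible and contains $W$, so it equals $W$. Taking $t=1$ and $x=a$
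gives $b\in W$.

For $0\leq j\leq r$, let $W_j\subseteq B^j$ be the projection of $W$ to
the first $j$ factors. By \eqref{eq.stable},
$W_j=\{a\in B^j:(a,0,\dots,0)\in W\}$. Hence $W_j$ is closed as well as
irreducible, $W_j\subseteq Z_j(B)$, and
\begin{equation}\label{eq.stable2}
a\in W_j\quad\Longrightarrow\quad\langle a\rangle^i\subseteq W_i
\qquad(0\leq i\leq r).
\end{equation}
Set $\delta_j=\codim W_j-\codim W_{j-1}$. Since
$W_j\subseteq W_{j-1}\times B$, we have $\delta_j\geq0$, and
$\codim W=\delta_1+\dots+\delta_r$.

We claim that $\delta_j\leq\delta_{j+1}$ for $1\leq j<r$, and that if
equality holds, then $B$ has a subalgebra of codimension $\delta_j$.
Choose a general point $a\in W_{j-1}$, and consider the fibres
\[ Y=\{y\in B:(a,y)\in W_j\},\qquad
T=\{(y,y')\in B^2:(a,y,y')\in W_{j+1}\} \]
of the surjections $W_j\to W_{j-1}$ and $W_{j+1}\to W_{j-1}$. By the
theorem on the dimension of fibres,
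\[ \dim Y=\dim B-\delta_j,\qquad \dim T=2\dim B-\delta_j-\delta_{j+1}. \]
By \eqref{eq.stable2}, $T\subseteq Y\times Y$, and so
$\delta_j\leq\delta_{j+1}$. Suppose that equality holds. Then $T$ contains
$Y_1\times Y_2$ for some irreducible components $Y_1,Y_2$ of $Y$ of
dimension $\dim Y$. For $y_1\in Y_1$ and $y_2\in Y_2$, applying
\eqref{eq.stable2} to $(a,y_1,y_2)$ gives
$\langle y_1,y_2\rangle\subseteq Y$. We therefore have a morphism
\[ \bbA^3\times Y_1\times Y_2\to Y,\qquad
(\lambda,\mu,\nu,y_1,y_2)\mapsto\lambda y_1+\mu y_2+\nu\,y_1y_2. \]
The closure of its image is irreducible and contains both $Y_1$ and $Y_2$,
so it is equal to both. It follows that $Y_1$ is closed under linear
combinations and products. It is thus a subalgebra of codimension
$\delta_j$, and the claim is proved. (For the variant (i) of the
Introduction, replace $y_1y_2$ by each of the operations in turn.)

Since $B$ has $n$ generators, $W_n\neq B^n$, so
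$\delta_1+\dots+\delta_n\geq1$. As the $\delta_j$ are non-decreasing,
$\delta_n\geq1$. By the claim, $\delta_{j+1}\geq\delta_j+1$ whenever
$0<\delta_j<c$. Induction now gives $\delta_{n+i-1}\geq\min(i,c)$ for
$1\leq i\leq k+1$. Summing over $i$ yields the required bound on
$\codim W$.
\end{proof}

We can now prove the theorem. In each part it suffices, by
Theorem~\ref{thm.criterion}, to check for the stated number $r$ and every
$\frakp\in\Max R$ that $A(\frakp)$ has $r$ generators and that
$\gamma_r(\overline A(\frakp))>d$.

(a) Here $r=n+k$ with $k=\floor{d/c+(c-1)/2}$, so $A(\frakp)$ has $r$
generators. Since $k+1>d/c+(c-1)/2$, Proposition~\ref{prp.growth} gives
\[ \gamma_r(\overline A(\frakp))\geq(k+1)c-\frac{c(c-1)}2>d. \]

(b) Here $r=m+1+\floor{d/c}$. Put $N=\dim A(\frakp)$. If $N\leq m$, then
$A(\frakp)$ is generated by a basis; otherwise it is generated by any
$m+1$ linearly independent elements. We bound $\gamma_r$ as in
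\cite[Lemma~6.2]{frw}. A non-generating $r$-tuple in $\overline A(\frakp)$
spans a subspace of some dimension $j\leq\min(m,N-c)$. The $N\times r$
matrices of rank $j$ have codimension $(r-j)(N-j)$, which is at least
$(r-m)c>d$.
\qed

\section{Applications}\label{sect.applications}

We use the terminology of \cite[Section~4]{fr}. Thus Azumaya algebras of
degree $s$, Cayley algebras and, when $2\in R^\times$, Albert algebras are
the faithfully flat forms of $\Mat_s(R)$, of the split octonion algebra
$\bbO$, and of the Jordan algebra $H_3(\bbO)$, respectively. Over any
field they can be generated by $2$, $3$ and $3$ elements
\cite[Corollary~4.2]{fr}.

\begin{lem}\label{lem.codim}
Let $F$ be an algebraically closed field.
\begin{enumerate}
\item[(a)] If $U,V,W\subseteq\bbO_F$ are subspaces and
$UV\subseteq W\neq\bbO_F$, then $\codim U+\codim V\geq4$. In particular,
proper subalgebras of $\bbO_F$ have codimension at least $2$.
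\item[(b)] If $\operatorname{char}F\neq2$, then proper subalgebras of
$H_3(\bbO_F)$ have codimension at least $6$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $q$ be the norm form and $(\,,\,)$ its polar form. We use the
identities $(xy,z)=(y,\bar xz)$ and $x(\bar xz)=q(x)z$; see
\cite[Section~1.3]{sv}. Choose $0\neq z\in W^\perp$. By the first
identity, $x\mapsto\bar xz$ maps $U$ into $V^\perp$. By the second, $q$
vanishes on the kernel of this map, so the kernel has dimension at most
$4$. Hence $\dim U-4\leq\codim V$.

(b) Write $x[ij]=xE_{ij}+\bar xE_{ji}$, and let $J_{ij}=J_{ji}$ be the
space of all $x[ij]$ with $x\in\bbO_F$. Then
$H_3(\bbO_F)=\Delta\oplus J_{12}\oplus J_{23}\oplus J_{13}$, where
$\Delta$ is the diagonal. For distinct $i,j,k$, the Jordan product
satisfies
\[ x[ij]\cdot y[jk]=\tfrac12(xy)[ik],\qquad
x[ij]\cdot x[ij]=q(x)(E_{ii}+E_{jj}). \]
By triality, $\mathrm{Spin}_8$ acts on $H_3(\bbO_F)$ by automorphisms,
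trivially on $\Delta$, and through its vector and two half-spin
representations on the $J_{ij}$. The $24$ weights of a maximal torus $T$
on the $J_{ij}$ are therefore nonzero and distinct.

The subalgebras of a given dimension form a closed $T$-stable subvariety
of a Grassmannian. By Borel's fixed point theorem, it is enough to treat a
$T$-stable proper subalgebra $B$. Such a $B$ is the direct sum of its
intersections with $\Delta$ and the $J_{ij}$. Let $m_{ij}$ be the
codimension of $B\cap J_{ij}$ in $J_{ij}$. The $m_{ij}$ are not all zero,
since otherwise $B$ would contain every $E_{ii}+E_{jj}$, and hence
$\Delta$. By (a),
\[ m_{ik}>0\quad\Longrightarrow\quad m_{ij}+m_{jk}\geq4. \]
If all three numbers are positive, adding these inequalities gives
$m_{12}+m_{23}+m_{13}\geq6$. If $m_{ij}=0$ and $m_{ik}>0$, then
$m_{jk}\geq4$, and this in turn forces $m_{ik}\geq4$. In either case
$\codim B\geq6$.
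\end{proof}

\begin{cor}\label{cor.main}
Let $d=\dim\Max R$. Then:
\begin{enumerate}
\item[(a)] an Azumaya $R$-algebra of degree $s\geq2$ has
$\floor{d/(s-1)}+2$ generators;
\item[(b)] a Cayley $R$-algebra has $\lceil d/2\rceil+3$ generators;
\item[(c)] if $2\in R^\times$, an Albert $R$-algebra has
$3+\floor{d/c+(c-1)/2}$ generators for each $c=1,\dots,6$, and in
particular $\floor{(d+3)/6}+5$ generators.
\end{enumerate}
\end{cor}

Part (a) is Theorem~\ref{thm.azumaya}(a). Over general Noetherian rings,
the previous bounds were $d+2$, $d+3$ and $d+3$; see
\cite[Corollary~4.2]{fr} and \cite[Proposition~12.1]{gpr}. Part (c) is new
even for rings of finite type over an infinite field. There
\cite[Theorem~1.3]{frw} gives $\floor{d/6}+22$, because $H_3(\bbO)$
contains the $21$-dimensional algebra of Hermitian matrices over a
$6$-dimensional subalgebra of $\bbO$.

\begin{proof}
Parts (b) and (c) follow from Theorem~\ref{thm.main}(a) and
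Lemma~\ref{lem.codim}. For (a), we recall the count of
\cite[Proposition~7.1]{frw}. Let $F$ be algebraically closed and let
$r\geq2$. By Burnside's theorem, an $r$-tuple that does not generate
$\Mat_s(F)$ preserves a subspace of $F^s$ of some dimension $0<i<s$.
Preserving a given subspace imposes $ri(s-i)$ independent linear
conditions, and the subspace moves in a Grassmannian of dimension
$i(s-i)$. Thus $\gamma_r(\Mat_s(F))\geq(r-1)(s-1)$. This exceeds $d$ when
$r=\floor{d/(s-1)}+2$, so Theorem~\ref{thm.criterion} applies.
\end{proof}

\section{Lower Bounds}\label{sect.lower}

We use Chow rings and Chern classes as in~\cite{fulton}. The idea of
obstructing generation of Azumaya algebras by a Chow class of codimension
$(r-1)(s-1)$ is due to Williams~\cite{williams}. The factor of $2$ lost in
\cite{frw} arises from cutting down the dimension of the base by the
affine Lefschetz theorem. We avoid that step by working directly on a
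hypersurface complement. Chow groups of such complements were used by
Mohan Kumar~\cite{mk} to construct projective modules; see also
\cite[Section~5]{ffr} for their use in finding line bundles with
$c_1(L)^m\neq0$.

\begin{lem}\label{lem.base}
Let $d\geq1$, and let $F$ be a field with an extension $K$ of prime degree
$\ell>d$. There are a smooth integral affine $F$-variety $X$ of dimension
$d$ and a line bundle $L$ on $X$ such that $h=c_1(L)$ satisfies
$Dh^e\neq0$ in $\CH^e(X)$ whenever $0\leq e\leq d$ and $D$ is an integer
prime to $\ell$.
\end{lem}

\begin{proof}
Choose an $F$-subspace $V\subseteq K$ of dimension $d+1$, and let
$H\subset\bbP(V)=\bbP^d$ be the hypersurface defined by the norm form of
$K/F$. Put $X=\bbP^d\setminus H$ and $L=\calO(1)|_X$. If $F'/F$ is finite
of degree prime to $\ell$, then $K\otimes_FF'$ is a field, and so
$H(F')=\emptyset$. Hence every closed point of $H$ has degree divisible by
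$\ell$. By the exact sequence
$\CH_0(H)\to\CH_0(\bbP^d)\to\CH_0(X)\to0$, the degree induces a
homomorphism $\CH_0(X)\to\mathbb{Z}/\ell$ taking $h^d$ to $1$. Thus
$Dh^e\cdot h^{d-e}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.azumaya}(b)]
An Azumaya algebra of degree $s\geq2$ is not commutative, so it needs at
least two generators. This settles the case $d=0$. For $d\geq1$, take
$X=\Spec R$ and $L$ from Lemma~\ref{lem.base}, with $\ell$ odd, and set
\[ E=L\oplus\calO_X^{\,s-1},\qquad A=\End_R(E). \]
Suppose that $a_1,\dots,a_r$ generate $A$, where $r\geq2$.

Let $\pi\colon P\to X$ be the bundle of lines in $E$, let
$\calO(-1)\subset\pi^*E$ be the tautological line bundle, and put
$\xi=c_1(\calO(1))$. The ring $\CH^*(P)$ is free over $\CH^*(X)$ with
basis $1,\xi,\dots,\xi^{s-1}$, and $(\xi+h)\xi^{s-1}=0$. Let
\[ T=\calO(1)\otimes\big(\pi^*E/\calO(-1)\big), \]
a vector bundle of rank $s-1$. Each $a_i$ induces a map
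$\calO(-1)\to\pi^*E/\calO(-1)$, that is, a section of $T$. This section
vanishes exactly at the lines preserved by $a_i$. Since the $a_i$ generate
a full matrix algebra at every geometric point of $X$, they preserve no
common line. Hence $T^{\oplus r}$ has a nowhere vanishing section, and
\begin{equation}\label{eq.euler}
c_{s-1}(T)^r=0.
\end{equation}

The total Chern class of $T$ is that of $\calO(1)\otimes\pi^*E$, namely
$(1+\xi+h)(1+\xi)^{s-1}$. Therefore
\[ c_{s-1}(T)=u+(s-1)v,\qquad\text{where }\ u=\xi^{s-1},\quad
v=(\xi+h)\xi^{s-2}. \]
We have $\xi u=-hu$ and $\xi v=0$. It follows that $uv=0$ and
$u^r=(-h)^{(r-1)(s-1)}u$.

If $s\geq3$, then $v$ is a multiple of $\xi$, so $v^2=0$. Now
\eqref{eq.euler} reads $(-h)^{(r-1)(s-1)}\xi^{s-1}=0$, and so
$h^{(r-1)(s-1)}=0$ in $\CH^*(X)$. By Lemma~\ref{lem.base},
$(r-1)(s-1)>d$, that is, $r\geq\floor{d/(s-1)}+2$.

If $s=2$, then $v^r=h^{r-1}v$, and \eqref{eq.euler} reads
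\[ \big(1+(-1)^{r-1}\big)h^{r-1}\xi+h^r=0. \]
Both coefficients must vanish. Thus $h^r=0$, which gives $r\geq d+1$. If
$d$ is even and $r=d+1$, we also get $2h^d=0$, contrary to
Lemma~\ref{lem.base}. Hence $r\geq d+2$ when $d$ is even.
\end{proof}

\begin{remark}
Over a completely arbitrary field $F_0$, algebraically closed fields
included, one loses at most one dimension. Let $s\geq3$ and $d\geq1$.
Apply Theorem~\ref{thm.azumaya}(b) in dimension $d-1$ over $F=F_0(t)$, and
spread the example out over an open subset of $\bbA^1_{F_0}$. This gives
an Azumaya algebra of degree $s$ over a smooth $d$-dimensional
$F_0$-algebra. It needs at least $\floor{(d-1)/(s-1)}+2$ generators, since
any generators of it would also generate the original example. This number
equals the upper bound unless $s-1$ divides $d$.
\end{remark}

The hypothesis of Theorem~\ref{thm.main} is preserved when $c$ is
decreased. The best bound obtainable from part (a) is therefore $n+k$,
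where
\begin{equation}\label{eq.k}
k=\min_{1\leq c'\leq c}\floor{\frac d{c'}+\frac{c'-1}2}.
\end{equation}
Our last result shows that it is attained when several products are
allowed.

\begin{prp}\label{prp.sharp}
Let $n\in\{1,2\}$, let $c,d\geq1$, and define $k$ by \eqref{eq.k}. There
are a smooth $\bbQ$-domain $R$ of dimension $d$ and a finite $R$-module
$A$ with a family of bilinear products that satisfies the hypotheses of
Theorem~\ref{thm.main}(a) and cannot be generated by $n+k-1$ elements.
\end{prp}

\begin{proof}
Note that $k\geq1$, and put $r=n+k-1$. Let $b$ be a nondegenerate bilinear
form on $V=\bbQ^{2c}$, symmetric if $n=1$ and alternating if $n=2$. Let
$Z\subset V^r$ be the cone defined by $b(x_i,x_j)=0$ for all $i,j$, and
let $e$ be its codimension. Since $V$ has nonzero isotropic vectors over
$\overline\bbQ$, the cone $Z$ has positive dimension.

We claim that $e\leq d$. Suppose first that $k\leq c$. The cone $Z$ is
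defined by $k(k+1)/2$ equations, and taking $c'=k$ in \eqref{eq.k} gives
$k(k+1)/2\leq d$. Now suppose that $k>c$. The $c$-dimensional totally
isotropic subspaces of $V_{\overline\bbQ}$ form a variety of dimension
$c(c-1)/2+(n-1)c$, and a general $r$-tuple in such a subspace spans it.
Hence
\[ e\leq rc-\frac{c(c-1)}2-(n-1)c=kc-\frac{c(c-1)}2\leq d, \]
where the last inequality is \eqref{eq.k} with $c'=c$. This proves the
claim.

Let $D$ be the degree of a component of $\bbP(Z)\subset\bbP(V^r)$ of
codimension $e$. Take $X=\Spec R$ and $L$ from Lemma~\ref{lem.base}, with
$F=\bbQ$ and $\ell>\max(d,D)$. Let $A=V\otimes_\bbQ L$, with one product
\[ (x\otimes\alpha,\ y\otimes\beta)\longmapsto
b(x,y)\,v\otimes\lambda(\alpha)\beta \]
for each $v\in V$ and $\lambda\in\Hom_R(L,R)$. After trivializing $L$ at a
field-valued point of $X$, the proper subalgebras of the fibre of $A$ are
exactly the totally isotropic subspaces. These have codimension at least
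$c$, and the fibre is generated by any $n$ vectors on whose span $b$ is
nonzero.

Suppose that $r$ elements generate $A$. Their coordinates are $2cr$
sections of $L$, which at each point of $X$ form a tuple outside $Z$. They
define a morphism $f\colon X\to\bbP(V^r)\setminus\bbP(Z)$ with
$f^*\calO(1)\cong L$. The class $D\,c_1(\calO(1))^e$ is represented by a
component of $\bbP(Z)$, so it vanishes on the target of $f$. Pulling back
gives $Dh^e=0$, contrary to Lemma~\ref{lem.base}.
\end{proof}

\end{document}
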